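\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The least totient of a residue class:\\ below the exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be odd and let $a$ be coprime to $q$. By work of Garaev for
prime $q$, and of Jha in general, the congruence
$\phi(n)\equiv a\pmod q$ has a solution $n\ll q^{2+\varepsilon}$.
We show that it has a solution $n\ll q^{31/18+\varepsilon}$. The proof
combines a new estimate for sums of Kloosterman sums with a recent
theorem of Hughes on shifted primes.
\end{abstract}

\section{Introduction}

Write $N(q,a)$ for the least $n\ge1$ with $\phi(n)\equiv a\pmod q$,
where $\phi$ is Euler's function. Such an $n$ is known to exist whenever
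$q$ is odd and $(a,q)=1$. As in~\cite{G}, $A\lesssim B$ means that
$A\ll_\eta Bq^{\eta}$ for every $\eta>0$. We write $m\sim M$ for
$M<m\le 2M$.

For prime $q$, Friedlander and Shparlinski~\cite{FSh} proved that
$N(q,a)\lesssim q^{5/2}$, and Garaev~\cite{G} obtained
$N(q,a)\lesssim q^{2}$. For reduced classes, the latter bound was
extended to moduli without small prime factors by Cilleruelo and
Garaev~\cite{CG}, and to all odd moduli by Jha~\cite{J}. We lower the
exponent in the same generality.

\begin{theorem}\label{thm:main}
For any odd $q$ and any $a$ with $(a,q)=1$, we have
$$
N(q,a)\lesssim q^{31/18}.
$$
\end{theorem}

Here $31/18=1.722\ldots$. By comparison, the bound for the least prime
$p\equiv a+1\pmod q$ that follows from the Generalized Riemann
Hypothesis has exponent $2$.

\bigskip

Some condition on $(a,q)$ is needed: Friedlander and Luca~\cite{FL}
showed that no bound $q^{O(1)}$ holds for all classes containing a
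totient. For prime $q$, Theorem~\ref{thm:main} omits only the zero
class. That case is an instance of Linnik's problem, since $N(q,0)$ is
the smaller of $q^2$ and the least prime $p\equiv1\pmod q$.

\bigskip

The earlier proofs take $n$ to be a product of primes, of total size
$X$, and bound the contribution of the nonprincipal characters in
absolute value. Even square-root cancellation then leaves an error
$X^{1/2}$ against a main term of about $X/q$, so that one needs $X>q^2$.
We first solve a congruence in which no variable has to be prime.

\begin{theorem}\label{thm:four}
Fix $0<\varepsilon\le 1/100$. Let $q$ be large and odd, and put
$$
M=q^{13/18},\qquad U=q^{1/6+\varepsilon},\qquad V=q^{1/9+\varepsilon}.
$$
For any $b$ with $(b,q)=1$, the congruence
$$
xyuv\equiv b\pmod q,\qquad x,y\sim M,\quad u\sim U,\quad v\sim V,
$$
has $\gg(\phi(q)/q)^3M^2UV/q$ solutions.
\end{theorem}

We then construct a single integer $Q=q^{o(1)}$ such that, for almost
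every $m$ in these ranges, $dm+1$ is prime for some $d\mid Q$. Any three
of the four ranges have product larger than $q^{1+\varepsilon}$, and so
the solutions cannot concentrate on the exceptional values of one
variable. For a typical solution, $Q\phi(Q)xyuv$ turns out to be a
totient, and it remains to choose $b$ with $Q\phi(Q)b\equiv a\pmod q$.

The construction of $Q$ rests on a theorem of Hughes~\cite{H}, quoted
below as Lemma~\ref{lem:H}. Its proof develops a method of
OpenAI~\cite{O} and of L\"u, Wang and Wu. The paper~\cite{H} is a recent
preprint, whose author reports that this theorem has been checked in
Lean, with some standard results as hypotheses. Every other result that
we use is classical or has appeared in a journal, and
Theorem~\ref{thm:four} does not depend on~\cite{H}.

The idea of seeking primes $dm+1$ with $d$ dividing a fixed number goes
back to Prachar~\cite{P}, and our second moment argument can be compared
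with that of Erd\H os and Odlyzko~\cite{EO}. The additive shifts in
Lemma~\ref{lem:tri} are a form of the device of Vinogradov and Burgess;
see~\cite{FI,KMS} for its use with Kloosterman sums. Averages of the
divisor function over families of residue classes, which are related to
Theorem~\ref{thm:four}, were studied by Kerr and Shparlinski~\cite{KS}.

\section{Kloosterman sums and products of four integers}

In this section $q$ is odd and $r$ divides $q$. We put
$e_r(z)=e^{2\pi iz/r}$, denote modular inverses by a bar, and set
$$
S(m,n;r)=\sum_{\substack{x\bmod r\\ (x,r)=1}}e_r(mx+n\bar x),\qquad
K_r(z)=r^{-1/2}S(z,1;r).
$$
The following facts are classical; see \cite[Chapter~4]{Iw} and
\cite[\S12.3]{IK}. The function $K_r$ is real, $|K_r(z)|\le\tau(r)$, and
$K_{r_1r_2}(z)=K_{r_1}(\bar r_2^{\,2}z)K_{r_2}(\bar r_1^{\,2}z)$ for
coprime $r_1,r_2$. Ramanujan sums satisfy $|S(m,0;r)|\le(m,r)$, and
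Selberg's identity reads
\begin{equation}\label{eq:selberg}
S(m,n;q)=\sum_{d\mid(m,n,q)}(dq)^{1/2}K_{q/d}(mn/d^2).
\end{equation}
If $r=p^\nu$ with $\nu\ge2$, then, by Sali\'e's formula,
\begin{equation}\label{eq:salie}
K_r(z)=\epsilon_r\sum_{\substack{s^2\equiv z\ (\mathrm{mod}\ r)\\ p\nmid s}}
\Bigl(\frac sr\Bigr)e_r(2s),\qquad |\epsilon_r|=1.
\end{equation}
We also use the inequality $\sum_{1\le n\le Y}(n,r)\le Y\tau(r)$.

\begin{lemma}\label{lem:prod}
If $(c_1c_2c_3c_4,r)=1$, then for any integer $j$
$$
\sum_{z\bmod r}K_r(c_1z)K_r(c_2z)K_r(c_3(z+j))K_r(c_4(z+j))
\lesssim r^{1/2}(j,r)(c_1-c_2,r).
$$
\end{lemma}

\begin{proof}
By multiplicativity it suffices to prove the bound for $r=p^\nu$, with
an absolute implied constant and no factor $q^\eta$.

Let $\nu=1$. The bound is trivial if $p\mid j(c_1-c_2)$. Otherwise the
map $z\mapsto c_1z$ differs from the other three linear maps. Fouvry,
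Kowalski and Michel~\cite[Corollary~3.2]{FKM} proved that
$\sum_z\prod_{i\le4}K_p(\gamma_iz)\ll p^{1/2}$ whenever some element
occurs an odd number of times among
$\gamma_1,\dots,\gamma_4\in\mathrm{PGL}_2(\mathbb F_p)$. This settles
the case $\nu=1$.

Let $\nu\ge2$. By~\eqref{eq:salie} the sum vanishes unless
$c_2\equiv\lambda^2c_1$ and $c_4\equiv\mu^2c_3\pmod r$ for some
$\lambda,\mu$. In that case it is a combination, with coefficients of
modulus one, of the four sums
$$
T=\sum_{(s,t)}e_r(\alpha s+\beta t),\qquad
\alpha=2(1\pm\lambda),\quad\beta=2(1\pm\mu).
$$
Here $(s,t)$ runs over the pairs of units modulo $r$ satisfying
$$
t^2\equiv cs^2+c_3j,\qquad c=c_3\bar c_1.
$$
We call these pairs points. The number $g=(\alpha,\beta,r)$ divides
$(c_1-c_2,r)$, so it is enough to show that
\begin{equation}\label{eq:T}
|T|\le 2g\,r^{1/2}(j,r).
\end{equation}
There are at most $2r$ points, so we may assume that $g<r^{1/2}$. Then
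$p^2$ divides $r/g$, and by Hensel's lemma $T$ is $g$ times the
corresponding sum modulo $r/g$ with coefficients $\alpha/g,\beta/g$.
We may therefore assume that $g=1$.

Near any $p$-adic point, $t$ is given by a power series in the increment
of $s$, with coefficients in $\mathbb Z_p$. The function
$f=\alpha s+\beta t$ has derivatives
$$
f'=\alpha+\beta cs/t,\qquad f''=\beta cc_3j/t^3.
$$
For $1\le i\le\nu$, at most $2(j,r)$ points modulo $p^i$ satisfy
$p^i\mid f'$. Indeed, if there is such a point, then $\alpha,\beta$ are
both units. With $\kappa=-\beta c/\alpha$, every such point has
$t\equiv\kappa s$ and $(\kappa^2-c)s^2\equiv c_3j\pmod{p^i}$, which
determines the unit $s^2$ modulo $p^i/(j,p^i)$.

Put $\ell=\lfloor\nu/2\rfloor$ and split the points into classes modulo
$p^\ell$. Since $3\ell\ge\nu$, the contribution of one class to $T$ has
absolute value
$$
\Bigl|\sum_{y\bmod p^{\nu-\ell}}
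e_{p^{\nu-\ell}}\bigl(f'y+\tfrac12p^\ell f''y^2\bigr)\Bigr|,
$$
the derivatives being taken at a $p$-adic point of the class. This is
zero unless $p^\ell\mid f'$. When $p^\ell\mid f'$ it equals $r^{1/2}$,
provided that $\nu$ is even or $p\nmid j$, and~\eqref{eq:T} follows.
Finally, suppose that $\nu$ is odd and $p\mid j$. Then $f'$ is constant
modulo $p^{\ell+1}$ on each class, and the displayed quantity is
$p^{\ell+1}$ if $p^{\ell+1}\mid f'$ and zero otherwise. Each class
contains $p$ points modulo $p^{\ell+1}$, so at most $2(j,r)/p$ classes
contribute. This again gives~\eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $(b,r)=1$, $1\le U\le H$, $HU\le r$ and $1\le V\le r$. Let
$\mathcal U\subset(U,2U]$ and $\mathcal V\subset(V,2V]$ be sets of
integers coprime to $r$. Then
$$
\sum_{u\in\mathcal U}\sum_{|h|\le H}
\Bigl|\sum_{v\in\mathcal V}K_r(bh\bar u\bar v)\Bigr|
\lesssim UV\Bigl(\frac{H}{V^{1/2}}+\frac{H^{1/2}r^{1/4}}{V^{1/4}}
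+\frac{H^{3/4}r^{1/8}}{U^{1/4}}\Bigr).
$$
\end{lemma}

\begin{proof}
Denote the left hand side by $\Sigma$, and put
$$
F(z)=\sum_{v\in\mathcal V}K_r(b\bar vz),\qquad
\Phi(z)=\sum_{\substack{v_1,v_2\in\mathcal V\\ v_1\ne v_2}}
K_r(b\bar v_1z)K_r(b\bar v_2z).
$$
Thus $0\le F^2-\Phi\lesssim V$. Let $\rho(z)$ be the number of pairs
$(h,u)$ with $|h|\le3H$, $u\in\mathcal U$ and $h\bar u\equiv z\pmod r$.
Then
$$
\sum_{z\bmod r}\rho(z)\ll HU,\qquad \sum_{z\bmod r}\rho(z)^2\lesssim HU.
$$
For the second bound, we count solutions of $hu'\equiv h'u\pmod r$.
Given $h'$ and $u$, the integer $hu'$ has $O(1)$ possible values, and
each nonzero value gives $\lesssim1$ pairs $(h,u')$. The solutions with
$h=0$ have $r\mid h'$, and there are $O(U^2)$ of them.

Let $J=\lfloor H/U\rfloor$. We apply Cauchy's inequality to $\Sigma$,
replace $h$ by $h+ju$, and average over $1\le j\le J$. As $ju\le2H$,
positivity gives
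$$
\Sigma^2\ll\frac{HU}{J}\sum_{z\bmod r}\rho(z)\sum_{j=1}^JF(z+j)^2.
$$
A second application of Cauchy's inequality yields
\begin{equation}\label{eq:Sigma}
\Sigma^2\lesssim H^2U^2V+\frac{(HU)^{3/2}}{J}\Delta^{1/2},
\end{equation}
where
$$
\Delta=\sum_{z\bmod r}\Bigl(\sum_{j=1}^J\Phi(z+j)\Bigr)^2
\le J\sum_{|j|<J}\Bigl|\sum_{z\bmod r}\Phi(z)\Phi(z+j)\Bigr|.
$$
By Lemma~\ref{lem:prod}, the terms with $j\ne0$ contribute
$$
\lesssim Jr^{1/2}V^2\sum_{0<|j|<J}(j,r)\sum_{v_1\ne v_2}(v_1-v_2,r)
\lesssim J^2r^{1/2}V^4.
$$
For $j=0$ we use $\Phi^2\lesssim V^2(F^2+1)$. By orthogonality,
$$
\sum_{z\bmod r}F(z)^2=\sum_{v_1,v_2\in\mathcal V}
S(b\bar v_1-b\bar v_2,0;r)\lesssim rV.
$$
Hence $\Delta\lesssim JrV^3+J^2r^{1/2}V^4$, and~\eqref{eq:Sigma} becomes
$$
\Sigma^2\lesssim H^2U^2V+HU^2r^{1/2}V^{3/2}+(HU)^{3/2}r^{1/4}V^2.
$$
Taking square roots completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
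Fix a nonzero smooth function $W:\mathbb R\to[0,1]$ supported in
$(1,2)$. Let $\mathcal U,\mathcal V$ consist of all $u\sim U$ and
$v\sim V$ coprime to $q$, so that $|\mathcal U|\gg U\phi(q)/q$ and
$|\mathcal V|\gg V\phi(q)/q$. We count solutions with the weight
$W(x/M)W(y/M)$. By Poisson summation in $x$ and $y$, the weighted count
is $M^2/q^2$ times
\begin{equation}\label{eq:poisson}
\sum_{u\in\mathcal U}\sum_{v\in\mathcal V}\sum_{h_1,h_2\in\mathbb Z}
\widehat W\Bigl(\frac{h_1M}q\Bigr)\widehat W\Bigl(\frac{h_2M}q\Bigr)
S(h_1,bh_2\bar u\bar v;q).
\end{equation}
The term $h_1=h_2=0$ equals
$\widehat W(0)^2\phi(q)|\mathcal U||\mathcal V|$. It suffices to show
that the other terms contribute $\lesssim q^{1-\varepsilon/6}UV$.

Put $H=q^{5/9+\varepsilon/10}$, so that $H^{1/2}=q^{\varepsilon/20}q/M$.
By the decay of $\widehat W$, the terms with $\max|h_i|>H^{1/2}$
contribute $O(UV)$. Of the remaining terms, those with exactly one
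$h_i$ equal to zero involve Ramanujan sums, and contribute
$\lesssim H^{1/2}UV$. To those with $h_1h_2\ne0$ we
apply~\eqref{eq:selberg}. Putting $h=h_1h_2/d^2$, we see that they
contribute
$$
\lesssim\sum_{d\mid q}(dq)^{1/2}\sum_{u\in\mathcal U}\,
\sum_{0<|h|\le H/d^2}
\Bigl|\sum_{v\in\mathcal V}K_{q/d}(bh\bar u\bar v)\Bigr|.
$$
If $d>q^{1/20}$, the term indexed by $d$ is trivially
$$
\lesssim q^{1/2}Hd^{-3/2}UV\le q^{1-7/360+\varepsilon/10}UV.
$$
If $d\le q^{1/20}$, then Lemma~\ref{lem:tri} applies with $r=q/d$ and
with $H/d^2$ in place of $H$. The term is then
$$
\lesssim qUV\bigl(q^{-2\varepsilon/5}+q^{-\varepsilon/5}
+q^{-7\varepsilon/40}\bigr).
$$
Both bounds are acceptable.
\end{proof}

\section{Shifted primes and small multipliers}

Let $\Lambda$ be the von Mangoldt function. Put
$\Lambda_w(n)=\prod_{p\le w}p/(p-1)$ if $n$ has no prime factor
$p\le w$, and $\Lambda_w(n)=0$ otherwise. The next lemma is the second
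estimate of~\cite[Theorem~12]{H}. In the notation used there, we take
$c=2$, $\vartheta=1/4$, $\kappa=1/10$ and $\nu=-1$, let $T$ consist of
the first $K_0$ bands, and let $\xi$ be an indicator function.

\begin{lemma}[Hughes]\label{lem:H}
For every $C>0$ there are positive constants $K_0\in\mathbb N$ and $B$
with the following property. Let $x$ be large and
$(\log x)^B\le w\le\exp((\log x)^{9/10})$. For $1\le i\le K_0$, let
$\mathcal P_i$ be any set of primes $p$ satisfying
$$
1<\frac{\log p}{16^{i-1}(\log x)^{1/10}}<2,
$$
and let $\mathcal S=\{p_1\cdots p_{K_0}:p_i\in\mathcal P_i\}$. Then
$$
\sum_{h\ge1}\Bigl|\sum_{\substack{s\in\mathcal S\\ x<sh+1\le2x}}
(\Lambda-\Lambda_w)(sh+1)\Bigr|\ll_C\frac{x}{(\log x)^C}.
$$
\end{lemma}

The least common multiple of all the multipliers $s$ is far too large
for our purpose. We show that a small random selection of them is
enough.

\begin{lemma}\label{lem:Q}
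Fix $A,\varepsilon>0$. Let $q$ be large and odd, and let
$q^\varepsilon\le M\le q$. There is a positive integer $Q$ with
$$
Q\le\exp\bigl((\log q)^{3/4}\bigr),\qquad (Q\phi(Q),q)=1,
$$
such that, for all but $O(M(\log q)^{-A})$ integers $m\sim M$, the
number $dm+1$ is prime for some $d\mid Q$.
\end{lemma}

\begin{proof}
Put $L=\log M$, so that $L\asymp\log q$. Take $K_0,B$ from
Lemma~\ref{lem:H} with $C=2A+12$, and put $w=L^{B+3}$. Let
$\mathcal P_i$ be the set of primes $p$ with
$$
\frac54<\frac{\log p}{16^{i-1}L^{1/10}}\le\frac74,\qquad
p\equiv5\pmod6,\qquad (p(p-1),q)=1.
$$
Since $3^{1/10}<5/4$, Lemma~\ref{lem:H} applies to these sets and this
$w$ for every $x\in[M,M^3]$.

We first show that, uniformly in positive integers $h$ with
$(5h+1,6)=1$,
\begin{equation}\label{eq:sieve}
\sum_{\substack{p\in\mathcal P_i\\ \Lambda_w(ph+1)\ne0}}\frac1p
\gg\frac1{(\log L)^2}.
\end{equation}
Take an interval $(Y,2Y]$ inside the range defining $\mathcal P_i$.
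From the primes $p\sim Y$ with $p\equiv5\pmod6$, remove those for which
$(p-1)(ph+1)$ has a prime factor $\ell\in[5,w]$. This excludes at most
two reduced classes modulo each $\ell$, and $w=(\log Y)^{O(1)}$. By the
fundamental lemma of the sieve, with level $Y^{1/3}$, and the
Bombieri--Vinogradov theorem~\cite[Lemma~6.3 and Theorem~17.1]{IK},
there remain $\gg Y(\log Y)^{-1}(\log L)^{-2}$ primes. A remaining prime
lies in $\mathcal P_i$ unless it divides $q$ or is congruent to $1$
modulo a prime factor $\ell>w$ of $q$. The number of these exceptions is
$O(L+LY/w)=O(Y/L^2)$, which is negligible. Summing over
$\gg L^{1/10}\asymp\log Y$ disjoint intervals gives~\eqref{eq:sieve}.

In particular, $\sigma=\sum_{s\in\mathcal S}1/s\gg(\log L)^{-2K_0}$.
Let $s$ be a random element of $\mathcal S$, each value being taken with
probability $1/(\sigma s)$. All elements of $\mathcal S$ lie in the same
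reduced class modulo $6$, and they satisfy $\log s\ll L^{1/10}$. Call
$h$ \emph{admissible} if $M<h\le M^2$ and $(sh+1,6)=1$ for
$s\in\mathcal S$. For such $h$,
\begin{equation}\label{eq:model}
(\log L)^{-2}\ll\E\,\Lambda_w(sh+1)\ll\log L.
\end{equation}
The upper bound is Mertens' estimate. For the lower bound, fix
$p_2,\dots,p_{K_0}$, apply~\eqref{eq:sieve} with $i=1$ and with
$hp_2\cdots p_{K_0}$ in place of $h$, and note that
$\sum_{p\in\mathcal P_1}1/p\le1$.

Multiply the inequality of Lemma~\ref{lem:H} by $x^{-2}$ and integrate
over $[M,M^3]$. Since $\int_{n/2}^nx^{-2}\,dx=1/n$, we get
$$
\sum_{M<h\le M^2}\Bigl|\sum_{s\in\mathcal S}
\frac{(\Lambda-\Lambda_w)(sh+1)}{sh+1}\Bigr|\ll L^{1-C}.
$$
Let $\theta(n)=\log n$ for prime $n$, and $\theta(n)=0$ otherwise. By
the divisor bound, replacing $\Lambda$ by $\theta$ and the denominator
by $sh$ costs $O(M^{-1/3})$. Thus the function $g(h)=\E\,\theta(sh+1)$
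satisfies
$$
\sum_{M<h\le M^2}\frac{|g(h)-\E\,\Lambda_w(sh+1)|}{h}
\ll\frac{L^{1-C}}\sigma.
$$
Put $\lambda=(\log L)^3$, and let $\mathcal B$ be the set of admissible
$h$ with $g(h)\notin[1/\lambda,\lambda]$. In view of~\eqref{eq:model},
\begin{equation}\label{eq:bad}
\sum_{h\in\mathcal B}\frac1h\ll L^{2-C}.
\end{equation}

For each $m\sim M$ choose $h_m\in\{2m,4m\}$ with
$h_m\not\equiv2\pmod3$. The product of two elements of $\mathcal S$ is
$1$ modulo $6$, so $sh_m$ is always admissible. A given integer $h$ has
at most $\tau(h)$ representations as $sh_m$. By Cauchy's
inequality,~\eqref{eq:bad}, and the bound
$\sum_{h\le M^2}\tau(h)^2/h\ll L^4$, we have
$$
\sum_{m\sim M}\Prob(sh_m\in\mathcal B)
\le\frac{8M}\sigma\sum_{h\in\mathcal B}\frac{\tau(h)}h
\ll ML^{4-C/2}=ML^{-A-2}.
$$
Hence $\Prob(sh_m\in\mathcal B)\le L^{-2}$ for all but $O(ML^{-A})$
values of $m$. Fix an $m$ with this property. Since
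$0\le g(sh_m)\le3L$, it satisfies
$$
\E\,g(sh_m)\ge\frac1{2\lambda},\qquad \E\,g(sh_m)^2\le2\lambda^2.
$$

Let $J=\lceil L^{1/2}\rceil$, let $s_1,\dots,s_J,t_1,\dots,t_J$ be
independent copies of $s$, and put
$$
Z_m=\frac1{J^2}\sum_{i,j\le J}\theta(s_it_jh_m+1).
$$
Then $\E Z_m=\E\,g(sh_m)$. In the expansion of $Z_m^2$, the product of
the terms indexed by $(i,j)$ and $(i',j')$ has expectation
$(\E\,g(sh_m))^2$ if $i\ne i'$ and $j\ne j'$. The expectation is
$\E\,g(sh_m)^2$ if exactly one index agrees, and at most
$3L\,\E\,g(sh_m)$ if both do. Therefore $\E Z_m^2\le3\lambda^2$, and
$$
\Prob(Z_m>0)\ge\frac{(\E Z_m)^2}{\E Z_m^2}\ge\frac1{12\lambda^4}.
$$

Now make $R=\lceil L^{1/10}\rceil$ independent selections of the $2J$
numbers $s_i,t_j$, and let $Q$ be four times the product of all $2JR$
numbers selected. Then $\log Q\ll L^{7/10}$, and every prime $p\mid Q$
has $(p(p-1),q)=1$. If $Z_m>0$ for one of the selections, then $dm+1$ is
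prime for a divisor $d=s_it_jh_m/m$ of $Q$. For each $m$ as above, this
fails with probability at most $\exp(-R/(12\lambda^4))\ll L^{-A}$. The
expected number of $m\sim M$ with no suitable $d$ is thus $O(ML^{-A})$,
and some value of $Q$ has the required property.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We pass from products of integers to totients by means of the following
statement.

\begin{prop}\label{prop:transfer}
Fix an integer $k\ge3$ and $\varepsilon>0$. Let $q$ be large and odd,
and let
$$
q^\varepsilon\le M_1,\dots,M_k\le q,\qquad
X=M_1\cdots M_k\ge q^{1+\varepsilon}\max_iM_i.
$$
Suppose that for every $b$ coprime to $q$ the congruence
\begin{equation}\label{eq:k}
m_1\cdots m_k\equiv b\pmod q,\qquad m_i\sim M_i,
\end{equation}
has at least $X/(q\log q)$ solutions. Then $N(q,a)\lesssim X$ for every
$a$ coprime to $q$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:Q} with $A=k$ to each $M_i$. Let $Q_i$ be the
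resulting integer and $\mathcal E_i$ the exceptional set. The product
$Q=Q_1\cdots Q_k$ satisfies $Q\lesssim1$ and $(Q\phi(Q),q)=1$. Define
$b$ by
$$
Q\phi(Q)\,b\equiv a\pmod q.
$$
We discard two kinds of solutions of~\eqref{eq:k}.

First, we discard those with $m_i\in\mathcal E_i$ for some $i$. Once
$m_i$ is given, the product of the other variables is at most $2^kX/M_i$
and lies in one reduced class modulo $q$. Shiu's theorem~\cite{Sh} gives
$$
\sum_{\substack{n\le Y\\ n\equiv c\ (\mathrm{mod}\ q)}}\tau_{k-1}(n)
\ll\frac Yq(\log Y)^{k-2}
\qquad\text{for }Y\ge q^{1+\varepsilon},\ (c,q)=1,
$$
where $\tau_{k-1}$ is the $(k-1)$-fold divisor function. The number of
solutions discarded is therefore
$$
\ll\sum_{i\le k}|\mathcal E_i|\frac{X}{qM_i}(\log q)^{k-2}
\ll\frac{X}{q(\log q)^2}.
$$

Second, we discard those with $dm_i=d'm_j$ for some $i\ne j$ and some
divisors $d,d'$ of $Q$. There are $\lesssim1$ choices of $i,j,d,d'$, and
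then $m_i$ determines $m_j$. The product of the other variables is
$O(X/(M_iM_j))$ and lies in one class modulo $q$. So each choice
accounts for
$$
\lesssim M_i\Bigl(1+\frac{X}{qM_iM_j}\Bigr)\ll\frac X{q^{1+\varepsilon}}
$$
solutions.

For large $q$ some solution $(m_1,\dots,m_k)$ remains. There are then
divisors $d_i\mid Q_i$ such that the numbers $p_i=d_im_i+1$ are distinct
primes. They exceed $q^\varepsilon$, so none of them divides $Q$. The
number $D=d_1\cdots d_k$ divides $Q$, and we take
$$
n=p_1\cdots p_k\cdot\frac{Q^2}{D}.
$$
Since $Q/D$ divides $Q$, we have $\phi(Q^2/D)=(Q/D)\phi(Q)$.
Consequently
$$
\phi(n)=Dm_1\cdots m_k\cdot\frac QD\,\phi(Q)
=Q\phi(Q)\,m_1\cdots m_k\equiv a\pmod q.
$$
Finally, $n\le3^kXQ^2\lesssim X$.
\end{proof}

Now fix $0<\varepsilon\le1/100$, and take $k=4$ and
$$
M_1=M_2=q^{13/18},\qquad M_3=q^{1/6+\varepsilon},\qquad
M_4=q^{1/9+\varepsilon}.
$$
Then $X=q^{31/18+2\varepsilon}=q^{1+2\varepsilon}\max_iM_i$. Since
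$\phi(q)/q\gg1/\log\log q$, Theorem~\ref{thm:four} provides the number
of solutions required in Proposition~\ref{prop:transfer}. Hence
$N(q,a)\lesssim q^{31/18+2\varepsilon}$ for large odd $q$. The finitely
many remaining moduli affect only the implied constant. As $\varepsilon$
is arbitrarily small, Theorem~\ref{thm:main} follows.

\section{Remark}

One expects that $N(q,a)\lesssim q$ for odd $q$ and $(a,q)=1$. This
would be best possible, since the numbers $N(q,a)$ for the $\phi(q)$
reduced classes are distinct. We have not been able to prove it.
Proposition~\ref{prop:transfer} does, however, reduce it to a question
in which primes play no part. If, for every small $\varepsilon>0$,
congruence~\eqref{eq:k} has the expected number of solutions when all
$M_i=q^{1/(k-1)+\varepsilon}$, then $N(q,a)\lesssim q^{k/(k-1)}$. Such a
count is not known to us for any $k\ge3$.

\begin{thebibliography}{99}

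\bibitem{CG} J. Cilleruelo and M. Z. Garaev, \emph{Least totients in
arithmetic progressions}, Proc. Amer. Math. Soc. \textbf{137} (2009),
2913--2919.

\bibitem{EO} P. Erd\H os and A. M. Odlyzko, \emph{On the density of odd
integers of the form $(p-1)2^{-n}$ and related questions}, J. Number
Theory \textbf{11} (1979), 257--263.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{A study in
sums of products}, Phil. Trans. R. Soc. A \textbf{373} (2015), 20140309.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Incomplete
Kloosterman sums and a divisor problem}, Ann. of Math. \textbf{121}
(1985), 319--350.

\bibitem{FL} J. B. Friedlander and F. Luca, \emph{Residue classes having
tardy totients}, Bull. London Math. Soc. \textbf{40} (2008), 1007--1016.

\bibitem{FSh} J. B. Friedlander and I. E. Shparlinski, \emph{Least
totient in a residue class}, Bull. London Math. Soc. \textbf{39} (2007),
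425--432; corrigendum, \textbf{40} (2008), 532.

\bibitem{G} M. Z. Garaev, \emph{A note on the least totient of a residue
class}, Q. J. Math. \textbf{60} (2009), 53--56.

\bibitem{H} S. D. Hughes, \emph{Two-point Chowla and multiplicative
functions at shifted primes}, preprint (2026), arXiv:2612.15815.

\bibitem{Iw} H. Iwaniec, \emph{Topics in Classical Automorphic Forms},
Amer. Math. Soc., 1997.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc., 2004.

\bibitem{J} A. Jha, \emph{Smallest totient in a residue class},
arXiv:2412.04632.

\bibitem{KS} B. Kerr and I. E. Shparlinski, \emph{Bilinear sums of
Kloosterman sums, multiplicative congruences and average values of the
divisor function over families of arithmetic progressions},
arXiv:1811.09329.

\bibitem{KMS} E. Kowalski, Ph. Michel and W. Sawin, \emph{Bilinear forms
with Kloosterman sums and applications}, Ann. of Math. \textbf{186}
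(2017), 413--500.

\bibitem{O} OpenAI, \emph{The Poisson--Dirichlet law for prime
predecessors}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{P} K. Prachar, \emph{\"Uber die Anzahl der Teiler einer
nat\"urlichen Zahl, welche die Form $p-1$ haben}, Monatsh. Math.
\textbf{59} (1955), 91--97.

\bibitem{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for
multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980),
161--170.

\end{thebibliography}

\end{document}
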